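\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\X}{\mathsf{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dr}{\mathsf{d}}
\newcommand{\tod}{\stackrel{d}{\to}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{Pr}

\begin{document}

\title{Necessary and Sufficient Conditions for the\\ Markov Chain Quantile Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give necessary and sufficient conditions for a sample quantile of
  a Harris ergodic Markov chain to be asymptotically Normal at rate
  $\sqrt n$.  No rate of ergodicity is assumed.  For almost every
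  quantile level, the central limit theorem for the quantile is
  equivalent to the central limit theorem for a single indicator
  function.  At the remaining levels the equivalence can fail, and we
  determine all the limit laws that can occur, together with their
  domains of attraction.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose $\pi$ is a probability distribution on a Borel set $\X
\subseteq \R^d$ and $g : \X \to \R$ is measurable.  Write $F$ for the
distribution function of $g$ under $\pi$, fix $0<q<1$, and let $\xi =
\inf\{y : F(y) \ge q\}$.  Our standing assumption on $F$ is that
\begin{equation}
\label{eq:diff}
F \text{ is differentiable at } \xi \quad \text{and} \quad 0 < f := F'(\xi) < \infty \; .
\end{equation}
Markov chain Monte Carlo (MCMC) produces a chain $X=\{X_0,X_1,\ldots\}$
with invariant distribution $\pi$, and $\xi$ is estimated by
$\hat\xi_n$, the $\lceil nq \rceil$th smallest of the values
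$Y_i=g(X_i)$, $0 \le i<n$.  Monte Carlo standard errors for
$\hat\xi_n$ rest on a central limit theorem (CLT) of the form
\begin{equation}
\label{eq:clt}
W_n := \sqrt n\,(\hat\xi_n - \xi) \tod \mathrm{N}(0,\gamma^2) \; .
\end{equation}

\citet{doss:2014} proved \eqref{eq:clt} for chains that are
polynomially ergodic of order $m>1$, when $F$ has a continuous density
and
\begin{equation}
\label{eq:series}
\var_\pi I(Y_0 \le \xi) + 2\sum_{k=1}^\infty \cov_\pi\left[ I(Y_0 \le \xi), I(Y_k \le \xi) \right]
\end{equation}
is positive.  Their $\gamma^2$ is \eqref{eq:series} divided by $f^2$.
The weakest mixing condition that we know to have been used for
\eqref{eq:clt} is summability of the strong mixing coefficients; see
\citet[Lemma 5.1]{sun:2006} and \citet{shar:2013}.  \citet{wu:2005}
treats other forms of dependence.  These conditions are only
sufficient.  For sample means, by contrast, necessary and sufficient
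conditions are available \citep{chen:1999, bedn:2008, brow:2026}.

The natural guess is that \eqref{eq:clt} holds exactly when the sample
mean of $I(Y_i \le \xi)$ satisfies a CLT.  We show that this is correct
for every Harris ergodic chain at almost every $q$, provided $F$ is
absolutely continuous.  It is correct at every $q$ for marginal
quantiles of Metropolis-Hastings samplers with positive continuous
densities.  In general it is false, even for a reversible chain whose
indicators are independent coin tosses.  What is missing is a condition
on how visits to small neighborhoods of $\xi$ cluster.  We identify
this condition and obtain a characterization of \eqref{eq:clt}
(Theorem~\ref{thm:clt}).  More generally, we find when $W_n$ is tight,
when it converges in distribution, and which limits are possible
(Theorem~\ref{thm:limits}).  The non-Normal limits are caused by
dependence alone, unlike those in \citet{shar:2013}, which arise when
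\eqref{eq:diff} fails.

Section~\ref{sec:background} fixes the Markov chain terminology.  The
main results are stated in Section~\ref{sec:main} and carried over to
regenerative simulation in Section~\ref{sec:RS}.
Section~\ref{sec:examples} has three examples and
Section~\ref{sec:discussion} some closing remarks.  Proofs are
collected in the appendices.

\section{Markov chain background}
\label{sec:background}

Throughout, $X$ is Harris ergodic, meaning $\pi$-irreducible, aperiodic
and positive Harris recurrent \citep{meyn:2009}.  Its kernel is $P$ and
its initial distribution is arbitrary.  Thus for every $x$
\[
d_n(x) := \|P^n(x,\cdot) - \pi\| = \sup_A |P^n(x,A)-\pi(A)| \downarrow 0 \; .
\]
As in \citet{doss:2014}, $X$ is \textit{polynomially ergodic of order
  $m$} if $d_n(x) \le M(x) n^{-m}$ with $E_\pi M<\infty$.

A set $K$ is \textit{small} if, for some $k \ge 1$, the measures
$P^k(x,\cdot)$, $x \in K$, dominate a common nonzero measure.  A set
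$C$ is \textit{uniform} if $\pi(C)>0$ and $\sup_{x \in C} d_n(x) \to
0$.  By Egorov's theorem, every Harris ergodic chain has uniform sets
of probability arbitrarily close to 1.  Uniform sets are small, because
a small set of positive probability exists \citep[Theorem
5.2.2]{meyn:2009} and is reached from $C$ at a fixed time with
probability bounded below.

Fix any uniform set $C$ and let
\[
T = \min\{n \ge 1 : X_n \in C\} \; .
\]
We write $E_C = \int_C \pi(dx) E_x$ and $\pr_C = \int_C \pi(dx)\pr_x$,
without normalizing.

\section{Quantile estimation for Markov chains}
\label{sec:main}

Let $A_h = \{\xi < g \le \xi+h\}$ for $h>0$ and $A_h = \{\xi+h < g \le
\xi\}$ for $h<0$.  By \eqref{eq:diff}, $\pi(A_h) \sim f|h|$ as $h \to
0$.  Put $\pi_h = \pi(\,\cdot \mid A_h)$ and
\[
S_n = \sum_{i=0}^{n-1} \left[ I(Y_i \le \xi) - q \right], \qquad
D_n(h) = \sum_{i=0}^{n-1} I(X_i \in A_h) \; .
\]
These sums determine the estimator, since
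\begin{equation}
\label{eq:invert}
\{\hat\xi_n \le \xi+h\} = \{ S_n + \sgn(h) D_n(h) \ge 0 \} \; .
\end{equation}
We need one condition for each sum, and both concern the path up to
time $T$.  The first is
\begin{equation}
\label{eq:V} \tag{V}
E_C S_T^2 < \infty \; .
\end{equation}

\begin{proposition}
\label{prop:mean}
Condition \eqref{eq:V} holds if and only if $S_n/\sqrt n$ is tight.  In
that case $S_n/\sqrt n \tod \mathrm{N}(0,\sigma^2)$ for some
$0<\sigma^2<\infty$.
\end{proposition}

Apart from the strict positivity of $\sigma^2$, this is essentially the
criterion of \citet{chen:1999}; see also \citet{bedn:2008} and
\citet{brow:2026}.  Appendix~\ref{app:mean} proves it in the form we
need.  From here on $\sigma^2$ denotes the variance in
Proposition~\ref{prop:mean}.

\subsection{Central limit theorem}

For $0 \le \rho \le 1$, the second condition is
\begin{equation}
\label{eq:L} \tag{L$_\rho$}
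\lim_{h \to 0} \pr_{\pi_h}\left( |h| D_T(h) \le x \right) = \rho \quad \text{for every } x>0 \; .
\end{equation}
In particular, (L$_1$) says that a chain started in $A_h$ makes
$o_P(1/|h|)$ visits to $A_h$ before it reaches $C$.  The next result is
proved in Appendix~\ref{app:limits}.

\begin{theorem}
\label{thm:clt}
There exists $\gamma^2$ such that $\sqrt n(\hat\xi_n-\xi) \tod
\mathrm{N}(0,\gamma^2)$ if and only if \eqref{eq:V} holds and
\eqref{eq:L} holds for some $\rho \in (0,1]$.  In that case
\[
\gamma^2 = \frac{\sigma^2}{\rho^2 f^2} > 0 \; .
\]
In particular, the CLT holds with the usual variance $\sigma^2/f^2$ if
and only if \eqref{eq:V} and {\rm (L$_1$)} hold.
\end{theorem}

When $\rho<1$, a fraction $1-\rho$ of the density at $\xi$ is carried
by excursions too rare to appear in a run of length $n$.  This is
exceptional, as the following shows.  The proofs of the other results
in this subsection are in Appendix~\ref{app:local}.

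\begin{proposition}
\label{prop:local}
Condition {\rm (L$_1$)} holds in each of the following cases.
\begin{enumerate}
\item[(a)] The strong mixing coefficients of the stationary chain are
  summable, or $\pr_\pi(T>n) = o(1/n)$.
\item[(b)] For each $\epsilon>0$ there is a small set $K$ with
  $\liminf_{h \to 0} \pi_h(K) \ge 1-\epsilon$.
\item[(c)] $F$ is absolutely continuous and $q$ lies outside a certain
  Lebesgue null set, which depends only on $P$ and $g$.  For these $q$,
  \eqref{eq:diff} holds automatically.
\item[(d)] $\X$ is open, its compact subsets are small, $\pi$ has a
  continuous density on $\X$, $g$ is the first coordinate, and the
  marginal density $y \mapsto \int \pi(y,z)\,dz$ is continuous at
  $\xi$.
\end{enumerate}
\end{proposition}

Compact sets are small for Metropolis-Hastings samplers with positive
continuous target and proposal densities \citep{meng:1996}.  Cases
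(b)--(d) involve no rate of convergence.

\begin{corollary}
\label{cor:equiv}
In each case of Proposition~\ref{prop:local} the following are
equivalent: (i) $W_n$ is tight; (ii) $S_n/\sqrt n$ is asymptotically
Normal; (iii) $W_n$ is asymptotically Normal.  When they hold, $W_n
\tod \mathrm{N}(0,\sigma^2/f^2)$.  If $X$ is also reversible, they hold
if and only if \eqref{eq:series} is finite, and then \eqref{eq:series}
equals $\sigma^2$.
\end{corollary}

We can also settle the whole range of polynomial rates.

\begin{corollary}
\label{cor:poly}
If $X$ is polynomially ergodic of order $m \ge 1$, then
\eqref{eq:series} is positive, it equals $\sigma^2$, and $W_n \tod
\mathrm{N}(0,\sigma^2/f^2)$.  For each $m<1$, each of the following
occurs for some reversible chain that is polynomially ergodic of order
$m$ and satisfies \eqref{eq:V}: $W_n$ has a non-Normal limit; $W_n$ has
a Normal limit with variance larger than $\sigma^2/f^2$; $W_n$ is not
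tight.
\end{corollary}

\subsection{Limit laws and domains of attraction}

Recall that a subordinator $\Lambda$ is a nondecreasing L\'evy process.
It satisfies $Ee^{-\lambda\Lambda(s)} = e^{-s\phi(\lambda)}$, where the
Laplace exponent is
\[
\phi(\lambda) = \dr\lambda + \int_{(0,\infty)} (1-e^{-\lambda x})\,\nu(dx) \; , \qquad \dr \ge 0 \; .
\]
With $\bar\nu(x) = \nu(x,\infty)$ we have $E\Lambda(1) = \dr +
\int_0^\infty \bar\nu(x)\,dx$.  Let $\cL_f$ be the class of Laplace
exponents for which
\[
0 < E\Lambda(1) \le f \qquad \text{and} \qquad x^2\bar\nu(x) \text{ is nondecreasing on } (0,\infty) \; .
\]
Finally, set
\[
\ell_h(\lambda) = E_{\pi_h} \exp\{-\lambda |h| D_T(h)\} \; , \qquad \lambda>0 \; .
\]
The next two results are proved in Appendix~\ref{app:limits}.

\begin{theorem}
\label{thm:limits}
\mbox{}
\begin{enumerate}
\item[(a)] $W_n$ is tight if and only if \eqref{eq:V} holds and
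  $\liminf_{h \to 0} \ell_h(1)>0$.
\item[(b)] $W_n$ converges in distribution if and only if \eqref{eq:V}
  holds and, for every $\lambda>0$, the limits
  \[
  \phi_+(\lambda) = \lim_{h \downarrow 0} f\lambda\,\ell_h(\lambda) \; , \qquad
  \phi_-(\lambda) = \lim_{h \uparrow 0} f\lambda\,\ell_h(\lambda)
  \]
  exist and are positive.  In that case $\phi_\pm \in \cL_f$, and the
  limit $W$ has the continuous distribution given by
  \begin{equation}
  \label{eq:law}
  \pr(\pm W > t) = \pr\left( \sigma B(t^2) > \Lambda_\pm(t^2) \right) , \qquad t>0 \; .
  \end{equation}
  Here $\Lambda_\pm$ has exponent $\phi_\pm$ and $B$ is an independent
  standard Brownian motion.  The law of $W$ and the value of $\sigma$
  determine $\phi_\pm$.
\item[(c)] For all $q \in (0,1)$, $f>0$ and $\phi_+,\phi_- \in \cL_f$,
  there are a Harris ergodic chain and a function $g$ for which (b)
  holds with these exponents and with $\sigma^2=q(1-q)$.
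\end{enumerate}
\end{theorem}

The law \eqref{eq:law} depends only on $\Lambda_\pm/\sigma$, and
$\bigcup_f \cL_f$ is closed under multiplying $\Lambda$ by a positive
constant.  Hence (b) and (c) describe the set of possible limits
exactly.  For given $\sigma$ and $f$, the usual Normal law is the most
concentrated of them.  Let $\Phi$ be the standard Normal distribution
function.

\begin{corollary}
\label{cor:cover}
If \eqref{eq:V} holds and $t>0$, then
\[
\limsup_{n \to \infty} \pr(-t < W_n \le t) \le 2\Phi(ft/\sigma)-1 \; ,
\]
and the probability converges to this bound if and only if {\rm
  (L$_1$)} holds.
\end{corollary}

\subsection{Slower rates}

When \eqref{eq:V} fails, $\hat\xi_n$ is not $\sqrt n$-consistent.
Under (L$_1$) it still inherits the limit behavior of $S_n$, for
example a stable limit.  See Appendix~\ref{app:rates} for the proof.

\begin{theorem}
\label{thm:rates}
Suppose {\rm (L$_1$)} holds, $a_n \to \infty$ and $a_n = O(\sqrt n)$.
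Then $a_n(\hat\xi_n-\xi)$ is tight if and only if $a_nS_n/n$ is tight,
and in that case
\[
\hat\xi_n = \xi - \frac{S_n}{nf} + o_P(1/a_n) \; .
\]
\end{theorem}

\section{Quantile estimation for regenerative Markov chains}
\label{sec:RS}

Suppose $P(x,\cdot) \ge s(x)Q(\cdot)$ for a probability measure $Q$ and
a function $s \ge 0$ with $E_\pi s>0$.  Start the associated split
chain from $Q$, let $\tau_R$ be its $R$th regeneration time, and put
$\mu = E_Q\tau_1$ and $\Gamma = E_Q S_{\tau_1}^2/\mu^2$.
\citet{doss:2014} showed that polynomial ergodicity of order $m>1$
implies $\sqrt R(\hat\xi_{\tau_R}-\xi) \tod \mathrm{N}(0,\Gamma/f^2)$.
Appendix~\ref{app:RS} establishes the exact condition.

\begin{theorem}
\label{thm:RS}
The sequence $\sqrt{\mu R}\,(\hat\xi_{\tau_R}-\xi)$ converges in
distribution if and only if $W_n$ does, and the limits agree.  In
particular, $\Gamma<\infty$ and $\sqrt R(\hat\xi_{\tau_R}-\xi) \tod
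\mathrm{N}(0,\Gamma/f^2)$ if and only if \eqref{eq:V} and {\rm (L$_1$)}
hold.
\end{theorem}

\section{Examples}
\label{sec:examples}

The first two examples use a holding chain of the kind studied by
\citet{douk:1994}, with random signs added.  The states are $x=(y,j)$
with $0<|y|<1$ and $j \in \{0,1\}$.  Under $\pi$ the coordinates are
independent, $y$ is uniform, and $j=0$ has probability $\rho \in
[0,1)$.  Let $a(y,j)=a(-y,j) \in (0,1]$.  From $x$, with probability
$a(x)$ the chain makes a fresh draw from $Q(dx') = a(x')\pi(dx')/E_\pi
a$.  Otherwise it keeps $|y|$ and $j$ and chooses the sign of $y$ by a
fair coin.  This chain is reversible and Harris ergodic, and the sets
$\{a \ge c\}$, $c>0$, are small.

We estimate the median $\xi=0$ of $g(y,j)=y$.  The signs of
$Y_1,Y_2,\ldots$ are independent and fair.  So, whatever $a$ is,
\eqref{eq:V} holds, $\sigma^2=1/4$, $f=1/2$, and the usual limit would
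be $\mathrm{N}(0,1)$.

\subsection{Arbitrarily slow mixing}

Let $a$ depend only on $|y|$ and be bounded below near $0$.  Then
Proposition~\ref{prop:local}(b) applies and $W_n \tod \mathrm{N}(0,1)$.
Put $p_n = \pi\{a \le 1/(2n)\}$.  A chain in this set stays there for
$n$ steps with probability at least $1/2$, so the $n$th strong mixing
coefficient of $\{Y_i\}$ is at least $p_n(1/2-p_n)$.  If $a$ vanishes
quickly as $|y| \to 1$, this decays as slowly as we like.

\subsection{Failure of the usual limit}
\label{sec:failure}

Let $a(y,0)=1$ and $a(y,1)=|y|^\kappa$, where $\kappa>0$.  In
Appendix~\ref{app:examples} we check that the chain is polynomially
ergodic of every order $m<1/\kappa$ and that the following hold.
\begin{enumerate}
\item If $\kappa<1$, then $W_n \tod \mathrm{N}(0,1)$.
\item If $\kappa=1$, then $W_n$ has the non-Normal limit \eqref{eq:law}
  with
  \[
  \phi_\pm(\lambda) = \frac{\lambda}{2} - (1-\rho)\frac{\lambda^2}{4}\log\left(1+\frac{2}{\lambda}\right) .
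  \]
\item If $\kappa>1$, then $W_n \tod \mathrm{N}(0,\rho^{-2})$ when
  $\rho>0$, and $W_n$ is not tight when $\rho=0$.
\end{enumerate}

\subsection{Random walk Metropolis for Student's $t$}
\label{sec:t}

For the Metropolis algorithm with Normal increments and a $t(v)$
target, \citet{doss:2014} obtain the quantile CLT when $v>2$.  This
range cannot be enlarged.  If $0<v \le 2$, then \eqref{eq:series} is
infinite for every $q$ (Appendix~\ref{app:examples}).  By
Corollary~\ref{cor:equiv}, no sample quantile is then $\sqrt
n$-consistent.

\section{Discussion}
\label{sec:discussion}

For the samplers in Proposition~\ref{prop:local}(d), a practitioner who
wants a quantile CLT has to verify only a CLT for one bounded function,
and nothing less will do.  For other samplers there may be a null set
of levels $q$ at which the chain lingers near $\xi$.  There, by
Corollary~\ref{cor:cover}, an interval built on $\sigma/f$ undercovers
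along a sequence of run lengths, even if $\sigma$ and $f$ are known.

Two matters are not treated here.  We have not studied the consistency
of batch means or subsampling variance estimators under \eqref{eq:V}
and (L$_1$) alone.  Also, at levels where (L$_1$) fails, our
classification covers only the normalization $\sqrt n$.

\appendix

\section{Preliminaries: mixing, coupling and Kac's formula}
\label{app:prelim}

The strong mixing coefficients of the stationary chain satisfy
\citep{davy:1973}
\[
\alpha(n) \le \beta(n) := \int d_n(x)\,\pi(dx) \downarrow 0 \; .
\]

A Harris ergodic chain with any initial distribution can be coupled to
the stationary chain so that the two agree after an almost surely
finite time \citep[Chapter 6]{thor:2000}.  This changes $S_n$ and
$D_n(h)$ by at most a finite random variable that does not depend on
$n$ or $h$.  We always multiply these sums by factors tending to $0$.
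So it suffices to prove their tightness, convergence in probability or
convergence in distribution for one initial distribution.

Let $\theta$ be the shift on paths.  Kac's formula \citep[Theorem
10.4.9, with the Markov property]{meyn:2009} states that $E_\pi\Psi =
E_C\sum_{i<T}\Psi\circ\theta^i$ for every path functional $\Psi \ge 0$.
Take $\Psi = I(X_0 \in A_h,\, D_T(h)=j)$ with $j \ge 1$.  The sum is
then $I(D_T(h) \ge j)$, so
\begin{equation}
\label{eq:kac}
\pi(A_h)\pr_{\pi_h}(D_T(h)=j) = \pr_C(D_T(h) \ge j) \; .
\end{equation}
We also use the companion fact that, under $\pr_{\pi_h}$, the state at
each successive visit to $A_h$ has law $\pi_h$.

\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:mean}}
\label{app:mean}

We use the splitting of \citet{athr:1978} with a randomized step
length.  Let $P^k(x,\cdot) \ge Q_0$ on $C$, with $Q_0 \neq 0$.  Since
$Q_0P^j \to Q_0(\X)\pi$ in total variation, $Q_0P^j \wedge Q_0P^{j+1}$
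charges $C$ for large $j$.  Hence there are $r \ge 1$, $\eta \in (0,1)$
and a probability measure $Q$ with $Q(C)=1$ such that
\[
P^l(x,\cdot) \ge \eta Q \quad \text{for } x \in C, \; l \in \{r,r+1\} \; .
\]

Start from $X_0 \sim Q$ and begin a \textit{trial} at time 0.  A trial
begun at time $u$ chooses $l \in \{r,r+1\}$ uniformly.  With
probability $\eta$ it succeeds and draws $X_{u+l} \sim Q$.  Otherwise
it draws $X_{u+l}$ from $(P^l(X_u,\cdot)-\eta Q)/(1-\eta)$.  The
intermediate states are drawn from their conditional law given the
endpoints.  The chain then runs until its first visit to $C$ at or
after $u+l$, where the next trial begins.  The resulting process is a
Markov chain with kernel $P$.

Let $\tau_0=0$ and let $\tau_1<\tau_2<\cdots$ be the ends of the
successful trials.  Put $N_k=\tau_k-\tau_{k-1}$ and $Z_k =
S_{\tau_k}-S_{\tau_{k-1}}$.  Let $\omega_k$ record the $k$th tour up to
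the start of its successful trial, the length of that trial, and a
uniform variable used to fill it in.  The $\omega_k$ are i.i.d., $N_k$
is a function of $\omega_k$, and $Z_k$ is a function of
$(\omega_k,\omega_{k+1})$.  Omitting the successful trial from $Z_k$
gives a function $Z_k'$ of $\omega_k$ with $|Z_k-Z_k'| \le r+1$.

The number $J$ of trials in the first tour is geometric with parameter
$\eta$, and that tour visits $C$ at most $(r+1)J$ times.  Comparing the
ergodic theorem for $X$ with that for $\{\omega_k\}$, first for
$I(X_0 \in C)$ and then for any $\Psi \ge 0$, gives
\begin{equation}
\label{eq:occ}
\mu := EN_1<\infty \; , \qquad E\sum_{i<\tau_1}\Psi\circ\theta^i = \mu E_\pi\Psi \; .
\end{equation}
In particular $EZ_1=0$.

\medskip\noindent\textit{Step 1: \eqref{eq:V} holds if and only if
  $EZ_1^2<\infty$.}  Let $0=u_1<\cdots<u_J$ be the starting times of
the trials and $\Delta_i = S_{u_{i+1}}-S_{u_i}$ for $i<J$.  Apply
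\eqref{eq:occ} to $\Psi = I(X_0 \in C)S_T^2$.  At most $r+1$ excursions
from $C$ begin in $[u_i,u_{i+1})$, and all but the last have total
length at most $r$.  Those beginning in $[u_J,\tau_1)$ have total
length at most $r+1$.  So \eqref{eq:V} is equivalent to
$E\sum_{i<J}\Delta_i^2<\infty$.

Now $Z_1'=S_{u_J}$.  Each trial succeeds independently of the past, so
\[
E\sum_{i<J}\Delta_i^2 \le 4E\sum_{i \le J}S_{u_i}^2 = \frac{4}{\eta}ES_{u_J}^2 \; .
\]
Given $J>i$, the variable $J-i$ is independent of $\Delta_i$ and
distributed as $J$.  By the Cauchy-Schwarz inequality,
\[
ES_{u_J}^2 \le 2E\sum_{i<J}(J-i)^2\Delta_i^2 = 2\,EJ^2\;E\sum_{i<J}\Delta_i^2 \; .
\]

\medskip\noindent\textit{Step 2: $EZ_1^2<\infty$ implies the CLT with
  $\sigma^2>0$.}  The $Z_k$ are stationary and 1-dependent, so
$S_{\tau_j}/\sqrt j \tod \mathrm{N}(0,v)$, where $v=\lim
\var(S_{\tau_j})/j$.  Let $k(n)=\max\{k : \tau_k \le n\}$.  Then
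$k(n)/n \to 1/\mu$, and $n-\tau_{k(n)}$ is tight because it equals $i$
with probability at most $\pr(N_1>i)$.  Kolmogorov's inequality,
applied to the even and odd terms separately, gives
\begin{equation}
\label{eq:anscombe}
S_n - S_{\tau_j} = o_P(\sqrt n) \quad \text{whenever } n \to \infty \text{ and } n/j \to \mu \; .
\end{equation}
So the CLT holds with $\sigma^2=v/\mu$.

To see that $v>0$, condition on the $\omega_k$ with $k$ odd.  The sums
$Z_{2i-1}+Z_{2i}$ become independent, and modulo 1 the $i$th equals a
constant minus $qN_{2i}$.  The events $N_{2i}=r$ and $N_{2i}=r+1$ each
have probability at least $\eta/2$, and the values of the sum on these
two events differ by at least $\min(q,1-q)$.  Each conditional variance
is therefore at least $\eta^2\min(q,1-q)^2/4$.

\medskip\noindent\textit{Step 3: tightness of $S_n/\sqrt n$ implies
  $EZ_1^2<\infty$.}  Take $n=\lceil 2\mu j\rceil$, so that $\pr(\tau_j
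\le n) \to 1$.  The chain after $\tau_j$ starts from $Q$ and is
independent of $\tau_j$, so
\[
\pr\left( \tau_j \le n, \; |S_n-S_{\tau_j}|>x\sqrt n \right) \le \sup_{i \ge 1}\pr_Q\left(|S_i|>x\sqrt i\,\right) .
\]
Thus $S_{\tau_j}/\sqrt j$ is tight.  The $Z_k-Z_k'$ are bounded and
1-dependent, so $j^{-1/2}\sum_{k \le j}(Z_k'-EZ_k')$ is tight too.  If
$c(u)=|Ee^{iuZ_1'}|^2$, there is then $u>0$ with $c(u/\sqrt j)^j \ge
1/2$ for all $j$.  Hence $j(1-c(u/\sqrt j)) \le \log 2$, and Fatou's
lemma gives $E(Z_1'-Z_2')^2<\infty$.  It follows that $EZ_1^2<\infty$.
\qed

\subsection{Proof of Theorems~\ref{thm:clt} and~\ref{thm:limits}}
\label{app:limits}

We need two lemmas.  For $s>0$ put
\[
B_h(s) = |h|\,S_{\lfloor s/h^2\rfloor} \; , \qquad \Lambda_h(s) = |h|\,D_{\lfloor s/h^2\rfloor}(h) \; .
\]
Since $[0,\infty]$ is compact, every sequence $h \to 0$ has a
subsequence along which $\ell_h(\lambda)$ converges for all
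$\lambda>0$.  The first lemma identifies the limit of $(B_h,\Lambda_h)$
along such a sequence.  The use of mixing to get infinite divisibility,
and the description of the limit by cluster sizes, are familiar from
extreme value theory \citep{hsin:1988}.

\begin{lemma}
\label{lem:levy}
Let $h \to 0$ along a sequence such that $\ell_h(\lambda) \to
\ell(\lambda)$ for all $\lambda>0$.  Then $\phi(\lambda) =
f\lambda\ell(\lambda)$ is the exponent of a subordinator $\Lambda$,
possibly zero, with $E\Lambda(1) \le f$, and $\Lambda_h(s) \tod
\Lambda(s)$ for each $s>0$.  If \eqref{eq:V} holds, then
$(B_h(s),\Lambda_h(s)) \tod (\sigma B(s),\Lambda(s))$ with $B$ and
$\Lambda$ independent.
\end{lemma}

\begin{proof}
We may take $X$ stationary.  Then $E\Lambda_h(s) \to fs$, so
$\Lambda_h(s)$ is tight.  For $u \in \R$ and $\lambda \ge 0$ let
$\Psi_h(s) = E\exp\{iuB_h(s)-\lambda\Lambda_h(s)\}$.  Inserting a gap
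of length $j=\lceil |h|^{-1/2}\rceil$ between two adjacent blocks
changes both normalized sums by $O(|h|^{1/2})$.  The covariance of
functions of the separated blocks with modulus at most 1 is at most
$16\alpha(j) \to 0$.  Therefore
\begin{equation}
\label{eq:factor}
\Psi_h(s+s') - \Psi_h(s)\Psi_h(s') \to 0 \; .
\end{equation}
Pass to any subsequence along which $\Lambda_h(s)$ converges in
distribution for all rational $s$.  By \eqref{eq:factor} with $u=0$,
the limits have Laplace transforms $e^{-s\phi_*(\lambda)}$, where
$\phi_*$ is the exponent of a subordinator.  By monotonicity the
convergence extends to all $s$.  For the first assertion it is enough
to show that $\phi_*=\phi$, since $\phi(\lambda) \le f\lambda$ then
gives $E\Lambda(1) \le f$.

Fix $\lambda,s>0$ and write $z=e^{-\lambda|h|}$, $n=\lfloor
s/h^2\rfloor$ and $D_k=D_k(h)$.  By stationarity $D_{k-1}$ has the law
of $D_k - I(X_0 \in A_h)$, so
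\begin{equation}
\label{eq:telescope}
1-Ez^{D_n} = \sum_{k=1}^n\left(Ez^{D_{k-1}}-Ez^{D_k}\right) = (z^{-1}-1)\pi(A_h)\sum_{k=1}^n E_{\pi_h}z^{D_k} \; .
\end{equation}
Here $(z^{-1}-1)\pi(A_h) \sim \lambda fh^2$.  We compare
$E_{\pi_h}z^{D_k}$ with $\ell_h(\lambda)=E_{\pi_h}z^{D_T}$.

For $k \le n$ we have $D_k \le D_T + D_n\circ\theta^T$, and hence
$z^{D_k} \ge z^{D_T}-(1-z^{D_n})\circ\theta^T$.  For $x \in C$ and any
fixed $j$, the bound $D_n \le j + D_n\circ\theta^j$ gives
\[
E_x(1-z^{D_n}) \le \lambda|h|j + \lambda|h|n\pi(A_h) + \sup_{x' \in C}d_j(x') \; .
\]
As $C$ is uniform, the strong Markov property yields, uniformly in $k
\le n$,
\begin{equation}
\label{eq:lower}
E_{\pi_h}z^{D_k} \ge \ell_h(\lambda) - \lambda fs - o(1) \; .
\end{equation}

In the other direction, $E_{\pi_h}z^{D_k} \le \ell_h(\lambda)+e_k$,
where $e_k = E_{\pi_h}[z^{D_k};T>k]$ is nonincreasing in $k$.  Let
$j=\lfloor k/2\rfloor \ge 1$.  If $i$ is the $l$th last visit to $A_h$
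in $[0,j)$, then $D_k\circ\theta^i \ge l$.  If also $T\circ\theta^i>k$,
then the chain avoids $C$ during $[j,k]$.  Thus
\[
\sum_{i=0}^{j-1}\left[ z^{D_k} I(X_0 \in A_h, \, T>k) \right]\circ\theta^i \le \frac{z}{1-z}\, I(X_j,\ldots,X_k \notin C) \; .
\]
Taking expectations,
\[
e_k \le \frac{\pr_\pi(T>j)}{j\,(z^{-1}-1)\pi(A_h)} \; .
\]
For $k=\lfloor\delta/h^2\rfloor$ with $\delta>0$ fixed, the denominator
tends to $\delta\lambda f/2$ and the numerator to 0.  Hence
$n^{-1}\sum_{k \le n}e_k \to 0$.  Together with \eqref{eq:telescope}
and \eqref{eq:lower} this gives
\[
\ell(\lambda)-\lambda fs \le \frac{1-e^{-s\phi_*(\lambda)}}{\lambda fs} \le \ell(\lambda) \; .
\]
Letting $s \downarrow 0$ shows that $\phi_*=\phi$.

Now assume \eqref{eq:V}.  Then $B_h(s) \tod \mathrm{N}(0,\sigma^2s)$,
so the pairs are tight.  Take any subsequence along which
$(B_h(s/k),\Lambda_h(s/k))$ converges in distribution for every $k \ge
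1$.  By \eqref{eq:factor}, the limit for $k=1$ is infinitely divisible.
Its first marginal is Normal, so its L\'evy measure is carried by
$\{0\}\times\R$.  Its second marginal is nonnegative and so has no
Gaussian part, which makes the Gaussian covariance matrix diagonal.
The L\'evy-Khintchine formula therefore factors, and the coordinates
are independent.
\end{proof}

Given $\sigma>0$ and a subordinator $\Lambda$ with finite mean and
exponent $\phi$, define
\[
p_\phi(s) = \pr(\sigma B(s) \le \Lambda(s)) = E\,\Phi\left(\frac{\Lambda(s)}{\sigma\sqrt s}\right) , \qquad s>0 \; .
\]
This function is continuous, $p_\phi(0+)=1/2$, and $p_0 \equiv 1/2$.
If $\phi(1) \ge c>0$, then $\pr(\Lambda(s) \le cs/2) \le e^{-cs/2}$,
and so
\begin{equation}
\label{eq:tail}
1-p_\phi(s) \le e^{-cs/2} + \Phi\left(-c\sqrt s/(2\sigma)\right) .
\end{equation}
Suppose \eqref{eq:V} holds, and let $h \to 0$ with constant sign as in
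Lemma~\ref{lem:levy}.  Since $\sigma B(s) \pm \Lambda(s)$ has no atoms,
\eqref{eq:invert} shows that with $n=\lfloor s/h^2\rfloor$
\begin{equation}
\label{eq:key}
\pr(\hat\xi_n \le \xi+h) \to p_\phi(s) \;\text{ if } h>0 \; , \qquad
\pr(\hat\xi_n > \xi+h) \to p_\phi(s) \;\text{ if } h<0 \; .
\end{equation}

\begin{lemma}
\label{lem:unique}
For fixed $\sigma>0$, the function $p_\phi$ determines $\phi$.
\end{lemma}

\begin{proof}
The L\'evy process $\Xi=\sigma B-\Lambda$ has no positive jumps, and
$Ee^{\lambda\Xi(s)}=e^{s\psi(\lambda)}$ with
$\psi(\lambda)=\sigma^2\lambda^2/2-\phi(\lambda)$.  For $u>0$ let
$\chi(u)$ be the unique positive solution of $\psi(\lambda)=u$.  Let
$H_x$ be the first passage time of $\Xi$ above $x>0$.  We use two
classical facts \citep[Chapter VII, Theorem 1 and Corollary
3]{bert:1996}, the second of which is Kendall's identity:
\[
E[e^{-uH_x};H_x<\infty] = e^{-x\chi(u)} \; , \qquad
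s\pr(H_x \in ds)\,dx = x\pr(\Xi(s) \in dx)\,ds \; .
\]
They give
\[
\int_0^\infty e^{-us}(1-p_\phi(s))\,ds = \int_0^\infty E[H_xe^{-uH_x};H_x<\infty]\,\frac{dx}{x} = \frac{\chi'(u)}{\chi(u)} \; .
\]
So $p_\phi$ determines $\chi$ up to a constant factor.  Since
$\phi(\lambda)=O(\lambda)$, we have $\chi(u) \sim \sqrt{2u}/\sigma$ as
$u \to \infty$, which fixes the factor.  Hence $\phi$ is determined on
a half-line, and by analyticity on $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(a)]
By \eqref{eq:invert},
\begin{equation}
\label{eq:sandwich}
|\hat\xi_n-\xi|<h \quad \text{implies} \quad -D_n(h) \le S_n \le D_n(-h) \; .
\end{equation}
For each $t>0$ the variables $D_n(\pm t/\sqrt n)/\sqrt n$ are tight,
since their stationary means converge.  So tightness of $W_n$ implies
tightness of $S_n/\sqrt n$, which is \eqref{eq:V}.

Assume \eqref{eq:V}.  If $\liminf\ell_h(1)=0$, there is a sequence $h
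\to 0$ of constant sign along which $\phi=0$.  For any $t>0$,
\eqref{eq:key} with $s=t^2$ gives $\limsup_n\pr(|W_n|>t/2) \ge 1/2$, so
$W_n$ is not tight.  If instead $c=f\liminf\ell_h(1)>0$, every
subsequential $\phi$ has $\phi(1) \ge c$.  Take $h=\pm t/\sqrt n$ and
$s=t^2$ in \eqref{eq:key}.  Then $\limsup_n\pr(|W_n|>t)$ is at most
twice the right side of \eqref{eq:tail}, which tends to 0 as $t \to
\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(b)]
If the conditions hold, \eqref{eq:key} with $h=\pm t/\sqrt n$ gives
$\pr(W_n \le t) \to p_{\phi_+}(t^2)$ and $\pr(W_n>-t) \to
p_{\phi_-}(t^2)$.  By \eqref{eq:tail} and the properties listed before
it, these limits define a continuous distribution function, namely that
of \eqref{eq:law}.

Conversely, suppose $W_n \tod W$.  Then \eqref{eq:V} holds by (a).  Let
$h \downarrow 0$ along any sequence as in Lemma~\ref{lem:levy}.  If
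$n=\lfloor t^2/h^2\rfloor$, then $h\sqrt n \to t$, so \eqref{eq:key}
gives $p_\phi(t^2)=\pr(W \le t)$ at all continuity points $t>0$.  By
Lemma~\ref{lem:unique}, $\phi$ is determined by $\sigma$ and the law of
$W$, and does not depend on the sequence.  Hence $\phi_+$ exists.  It
is not identically zero, since $p_0 \equiv 1/2$, and so it is positive
on $(0,\infty)$.  The same argument applies to $\phi_-$.

It remains to show that $x^2\bar\nu(x)$ is nondecreasing.  Let $\phi$
be either exponent and let $h \to 0$ from the corresponding side.  We
have $\phi(\lambda)/\lambda = \dr+\int_0^\infty e^{-\lambda
  x}\bar\nu(x)\,dx$.  By the continuity theorem for Laplace transforms,
\[
f\pr_{\pi_h}(|h|D_T(h) \le x) \to \dr+\int_0^x\bar\nu(u)\,du \; , \qquad x>0 \; .
\]
Put $w_h(x)=h^{-2}\pr_C(|h|D_T(h)>x)$.  By \eqref{eq:kac}, for integers
$j \ge 1$,
\[
\int_0^{j|h|}w_h(u)\,du = \frac{\pi(A_h)}{|h|}\pr_{\pi_h}(D_T(h) \le j) \; .
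\]
Hence $\int_0^x w_h \to \dr+\int_0^x\bar\nu$ for all $x>0$.  Since
$w_h$ is nonincreasing, $w_h \to \bar\nu$ at the continuity points of
$\bar\nu$.  If $x<y$ and $h'=hy/x$, then $D_T(h) \le D_T(h')$ and
$x/|h|=y/|h'|$, so $x^2w_h(x) \le y^2w_{h'}(y)$.  Let $h \to 0$ and use
the right continuity of $\bar\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(c)]
We suppress the subscript $\pm$ where possible.  Let
\[
b(u)=\inf\{x>0 : \bar\nu(x) \le u\} \; , \qquad \varepsilon = f-\dr-\int_0^\infty\bar\nu(x)\,dx \ge 0 \; .
\]
Then $b(u)>x$ if and only if $u<\bar\nu(x)$.  So $b$ maps Lebesgue
measure to $\nu$ on $(0,\infty)$, and $\int b=\int\bar\nu$.  For $v,h
\in (0,1]$ define
\[
m(v,h) = \frac1h\, b\left(\frac{v}{h^2}\right) + \frac{\varepsilon}{3}\,v^{-2/3}I(v \le h^3) \; .
\]
The first term exceeds $y$ exactly when $v<h^2\bar\nu(hy)$.  By the
definition of $\cL_f$ this bound is nondecreasing in $h$, and it tends
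to 0 with $h$ because $x\bar\nu(x) \le f$.  So $m(v,\cdot)$ is
nondecreasing and $m(v,0+)=0$.  The function
\[
k(v) = 1+\left\lfloor\frac{m_+(v,1)+m_-(v,1)}{\min(q,1-q)}\right\rfloor
\]
is integrable.  Choose $v_0 \in (0,1)$ such that $p :=
1-\int_0^{v_0}k(v)\,dv > 1/2$.

For $0<v<v_0$ let $G_v$ be the distribution with no atom at 0 such that
\[
G_v((0,h]) = m_+(v,h)/k(v) \; , \qquad G_v([-h,0)) = m_-(v,h)/k(v)
\]
at continuity points $h \in (0,1)$.  Its remaining mass is spread
uniformly on $[-2,-1]$ and on $[1,2]$ so that $G_v((-\infty,0])=q$.  A
fixed $h$ is a continuity point for almost every $v$.  Let $G_0$ be a
continuous distribution with $G_0((-\infty,0])=q$, whose density is
$\dr_+/p$ just to the right of 0 and $\dr_-/p$ just to the left.

Consider a chain on the states $0$ and $(v,j)$, where $0<v<v_0$ and $1
\le j \le k(v)$.  From 0 it jumps to $(v,k(v))$ with probability
$dv/p$, and it stays at 0 with probability $1-v_0/p>0$.  It moves from
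$(v,j)$ to $(v,j-1)$ if $j>1$, and from $(v,1)$ to 0.  Its invariant
law gives mass $p$ to 0 and $dv$ to each $(v,j)$.  Adjoin a coordinate
$Y$, drawn afresh at each step from $G_0$ or $G_v$ according to the
current state, and let $g$ be this coordinate.  The set $C$ lying over
state 0 is an aperiodic atom that is reached from every state.  So the
enlarged chain is Harris ergodic and $C$ is uniform.  Under
stationarity the variables $I(Y_i \le 0)$ are i.i.d.\ Bernoulli$(q)$.
Also, as $h \downarrow 0$,
\[
|F(\pm h)-q| = \dr h+\int_0^{v_0}m(v,h)\,dv = h\left(\dr+\int_0^{v_0/h^2}b(u)\,du+\varepsilon\right) \sim fh \; .
\]
Thus $\xi=0$, \eqref{eq:diff} and \eqref{eq:V} hold, and
$\sigma^2=q(1-q)$.

Let $h \downarrow 0$ and $z=e^{-\lambda h}$.  Multiplying
\eqref{eq:kac} by $z^{j-1}-z^j$ and summing,
\[
(z^{-1}-1)\pi(A_{\pm h})\,\ell_{\pm h}(\lambda) = E_C\left[1-z^{D_T(\pm h)}\right] = (1-z)\dr h + \left(1-\frac{(1-z)\dr h}{p}\right)J_h \; ,
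\]
where
\[
J_h = \int_0^{v_0}\left[1-\left(1-\frac{(1-z)m(v,h)}{k(v)}\right)^{k(v)}\right]dv \; .
\]
Substitute $v=uh^2$.  The range $u \le h$ contributes at most $h$ to
$J_h/h^2$.  For $u>h$ we have $(1-z)m(v,h)=(1-z)b(u)/h$, which is at
most $\lambda b(u)$ and converges to it.  Moreover $(1-z)m(v,h)/k(v)
\le \lambda h$.  By dominated convergence $J_h/h^2 \to
\int_0^\infty(1-e^{-\lambda b(u)})\,du$.  Therefore $f\lambda\,\ell_{\pm
  h}(\lambda) \to \phi_\pm(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
By the continuity theorem for Laplace transforms, \eqref{eq:L} is
equivalent to $\ell_h(\lambda) \to \rho$ for all $\lambda>0$.  If this
holds with $\rho>0$ and \eqref{eq:V} holds,
Theorem~\ref{thm:limits}(b) applies with $\Lambda_\pm(s)=\rho fs$, and
\eqref{eq:law} is $\mathrm{N}(0,\sigma^2/(\rho f)^2)$.

Conversely, suppose $W_n \tod \mathrm{N}(0,\gamma^2)$.  By
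Theorem~\ref{thm:limits}(b), \eqref{eq:V} holds, $\gamma>0$, and
$p_{\phi_\pm}(s)=\Phi(\sqrt s/\gamma)$.  The exponent $\lambda \mapsto
\sigma\lambda/\gamma$ gives the same function, so it equals $\phi_\pm$
by Lemma~\ref{lem:unique}.  Hence $\ell_h(\lambda) \to
\rho:=\sigma/(\gamma f)$ for all $\lambda$, and $0<\rho \le 1$.
\end{proof}

Lemma~\ref{lem:levy} also shows, with or without \eqref{eq:V}, that for
any one $s>0$
\begin{equation}
\label{eq:lln}
\text{(L$_1$) holds if and only if } \Lambda_h(s) \to fs \text{ in probability as } h \to 0 \; .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:cover}]
By \eqref{eq:key}, every limit point of $\pr(-t<W_n \le t)$ has the
form $p_\phi(t^2)+p_{\tilde\phi}(t^2)-1$, where $\phi$ and $\tilde\phi$
arise from subsequences of $t/\sqrt n$ and $-t/\sqrt n$.  The function
$\Phi$ is increasing and strictly concave on $[0,\infty)$, and
$E\Lambda(t^2) \le ft^2$.  By Jensen's inequality $p_\phi(t^2) \le
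\Phi(ft/\sigma)$, with equality only if $\Lambda(t^2)=ft^2$ almost
surely.  This gives the bound.  It also shows that convergence to the
bound forces $D_n(\pm t/\sqrt n)/\sqrt n \to ft$ in probability.  As
$D_n(h)$ is monotone in $|h|$ on each side of 0 and has increments at
most 1 in $n$, we get $\Lambda_h(t^2) \to ft^2$ as $h \to 0$.  This is
(L$_1$) by \eqref{eq:lln}.  The converse is part of
Theorem~\ref{thm:clt}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local} and Corollaries~\ref{cor:equiv} and~\ref{cor:poly}}
\label{app:local}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
(a) If $\sum\alpha(k)<\infty$, then, as in \citet{shar:2013},
\[
\var_\pi\Lambda_h(1) \le \pi(A_h) + 2\sum_{k \ge 1}\min\{\alpha(k),\pi(A_h)\} \to 0 \; ,
\]
and \eqref{eq:lln} applies.  In the second case, $D_T(h) \le T$ gives
\[
\pr_{\pi_h}(|h|D_T(h)>x) \le \pr_\pi(T>x/|h|)/\pi(A_h) \to 0 \; .
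\]

(b) Since $K$ is small and $\pi(C)>0$, there are $r \ge 1$ and $\eta>0$
with $P^r(x,C) \ge \eta$ on $K$.  So the number $N_K$ of visits to $K$
in $[0,T)$ satisfies $\pr_x(N_K>jr) \le (1-\eta)^j$ for all $x$.  If
$D_T(h) \ge 2jr$ and $N_K \le jr$, then at least half of the first
$2jr$ visits to $A_h$ fall outside $K$.  Under $\pr_{\pi_h}$ the state
at each of these visits has law $\pi_h$.  By Markov's inequality,
\[
\pr_{\pi_h}(D_T(h) \ge 2jr) \le (1-\eta)^j + 2\pi_h(K^c) \; .
\]
Hence $\limsup_{h \to 0}\pr_{\pi_h}(|h|D_T(h)>x) \le 2\epsilon$ for
every $x>0$.

(c) Choose uniform sets $K_j$ with $\pi(K_j) \to 1$ and let $F^{(j)}(y)
= \pi(\{g \le y\}\setminus K_j)$.  These functions are monotone, so
they have derivatives $f^{(j)}$ almost everywhere, and $\int f^{(j)}
\le \pi(K_j^c)$.  Hence $\inf_j f^{(j)}=0$ almost everywhere.  Let $G$
be the set of $y$ at which $F'$ and all the $f^{(j)}$ exist,
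$0<F'(y)<\infty$, and $\inf_j f^{(j)}(y)=0$.  As $F$ is absolutely
continuous, it gives $G$ probability 1, so $\xi \in G$ for almost every
$q$.  For such $q$ we have $\pi_h(K_j^c) \to f^{(j)}(\xi)/f$, and (b)
applies.

(d) Here $f=\int\pi(\xi,z)\,dz$.  Choose a compact set $K' \subseteq
\{z : (\xi,z) \in \X\}$ with $\int_{K'}\pi(\xi,z)\,dz \ge
(1-\epsilon)f$.  For small $\delta$, the set
$K=[\xi-\delta,\xi+\delta]\times K'$ is a compact subset of $\X$.  By
uniform continuity $\pi_h(K) \to f^{-1}\int_{K'}\pi(\xi,z)\,dz$, and
(b) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Under (L$_1$), each of (i)--(iii) is equivalent to \eqref{eq:V}, by
Proposition~\ref{prop:mean} and Theorems~\ref{thm:clt}
and~\ref{thm:limits}(a).  For a reversible ergodic chain we use three
known results.  The series \eqref{eq:series} converges in $[0,\infty]$
and equals $\lim\var_\pi(S_n)/n$ \citep[Theorem 4]{hagg:2007}.  If it
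is finite, $S_n/\sqrt n$ is asymptotically Normal with that variance
\citep{kipn:1986}.  If $S_n/\sqrt n \tod \mathrm{N}(0,\sigma^2)$, then
$\var_\pi(S_{2n})/(2n) \to \sigma^2$ \citep[Section 2.5]{brow:2026}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Suppose $d_n(x) \le M(x)/n$.  In the identity
\[
P^{2n}(x,A)-\pi(A) = \int\left[P^n(x,dy)-\pi(dy)\right]\left[P^n(y,A)-\pi(A)\right] ,
\]
split the integral according to whether $M(y) \le n/8$.  This gives
\[
d_{2n}(x) \le d_n(x)/4 + P^n(x,\{M>n/8\}) + \pi(M>n/8) \; ,
\]
and so $\beta(2n) \le \beta(n)/4+2\pi(M>n/8)$.  Since $\beta$ is
nonincreasing,
\[
\sum_{n=1}^N\beta(n) \le 1+2\sum_{n=1}^N\beta(2n) \le 1+\frac12\sum_{n=1}^N\beta(n)+32E_\pi M \; .
\]
Thus $\sum\alpha(n)<\infty$.  For bounded variables this implies that
\eqref{eq:series} converges and is the variance in the CLT for
$S_n/\sqrt n$ \citep{ibra:1962}.  Now apply
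Propositions~\ref{prop:mean} and~\ref{prop:local}(a) and
Theorem~\ref{thm:clt}.  For $m<1$, use Section~\ref{sec:failure} with
$\kappa=1$ and with $1<\kappa<1/m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rates}}
\label{app:rates}

Under stationarity the convergence in \eqref{eq:lln} also holds in
$L^1$, since the variables are nonnegative and their means converge.
Fix $t \neq 0$ and let $h=t/a_n$, so that $nh^2$ is bounded below.  Cut
$[0,n)$ into blocks of length $\lfloor s/h^2\rfloor$ and one shorter
block.  For fixed $s$ this gives
\[
E_\pi\left|\frac{D_n(h)}{n|h|}-f\right| \le o(1)+\frac{(2f+o(1))s}{nh^2} \; .
\]
As $s$ is arbitrary, $D_n(h)/(n|h|) \to f$ in probability.  Put
$V_n=a_n(\hat\xi_n-\xi)$ and $U_n=-a_nS_n/(nf)$.  By \eqref{eq:invert},
\[
\{V_n \le t\} = \{U_n \le t+\epsilon_n(t)\} \; ,
\]
where $\epsilon_n(t) \to 0$ in probability.  So $V_n$ is tight if and
only if $U_n$ is.  In that case, applying the identity at the points of
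a fine finite grid shows that $V_n-U_n \to 0$ in probability.  This
last step is the argument of \citet{ghos:1971}. \qed

\subsection{Proof of Theorem~\ref{thm:RS}}
\label{app:RS}

The tours of the split chain are i.i.d.  The first paragraph of Step 2
and Step 3 in Appendix~\ref{app:mean} apply to them with $Z_k'=Z_k$.
They show that \eqref{eq:V}, finiteness of $\Gamma$ and tightness of
$S_{\tau_R}/\sqrt R$ are equivalent, and that these imply
\eqref{eq:anscombe} and $\Gamma=\sigma^2/\mu$.

If $\sqrt R(\hat\xi_{\tau_R}-\xi)$ is tight, then so is
$S_{\tau_R}/\sqrt R$, by \eqref{eq:sandwich} and the fact that
$\tau_R/R \to \mu$.  We may therefore assume \eqref{eq:V} in both
directions.

Let $n/R \to \mu$, $t \neq 0$ and $h=t/\sqrt n$.  With probability
tending to 1, $|D_{\tau_R}(h)-D_n(h)|$ is at most the number of visits
to $A_h$ between times $(1-\epsilon)n$ and $(1+\epsilon)n$.  The
stationary mean of this number is asymptotic to $2\epsilon f|t|\sqrt
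n$.  Together with \eqref{eq:anscombe}, this shows that replacing $n$
by $\tau_R$ changes $S_n+\sgn(h)D_n(h)$ by $o_P(\sqrt n)$.  By
Lemma~\ref{lem:levy}, every subsequential limit of
$(S_n+\sgn(h)D_n(h))/\sqrt n$ has no atoms.  So \eqref{eq:invert} gives
\[
\pr\left(\sqrt n(\hat\xi_{\tau_R}-\xi) \le t\right)-\pr(W_n \le t) \to 0 \; .
\]
Take $n=\lfloor\mu R\rfloor$ for one implication and $R=\lfloor
n/\mu\rfloor$ for the other.  The last assertion follows from
Theorem~\ref{thm:clt}. \qed

\subsection{Proofs for the examples}
\label{app:examples}

\begin{proof}[Proof for Section~\ref{sec:failure}]
For $w \in L^2(\pi)$, with even part $w_e$ in $y$,
\[
\langle w,Pw\rangle = (E_\pi aw)^2/E_\pi a + E_\pi[(1-a)w_e^2] \ge 0 \; .
\]
Start the chain from $Q$ and let $u_k$ be the probability that $X_k$ is
a fresh draw, with $u_0=1$.  Since $P$ is a positive operator,
$u_k=\langle a,P^{k-1}a\rangle/E_\pi a \ge E_\pi a$ for $k \ge 1$.
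Decomposing at the last fresh draw,
\[
QP^n(dx) = \sum_{k=0}^n u_{n-k}(1-a(x))^kQ(dx) \ge \left[1-(1-a(x))^{n+1}\right]\pi(dx) \; .
\]
So $\|QP^n-\pi\| \le E_\pi(1-a)^n$.  Decomposing at the first fresh
draw,
\[
d_n(x) \le (1-a(x))^{\lfloor n/2\rfloor} + E_\pi(1-a)^{\lfloor n/2\rfloor} \; .
\]
Now $(1-a)^{\lfloor n/2\rfloor} \le c_m(na)^{-m}$, and $E_\pi
a^{-m}<\infty$ when $m<1/\kappa$.  This proves polynomial ergodicity,
and shows that $C=\{a \ge 1/2\}$ is uniform.

Start the chain from $\pi_h$.  The probability of a visit to $A_h$
between the first fresh draw and time $T$ tends to 0.  So if $j=0$,
then $D_T(h)=1$ with probability tending to 1.  If $j=1$, then
$|Y_0|=|h|U$ with $U$ uniform on $(0,1)$.  The chain stays outside $C$
for a geometric time with parameter $(|h|U)^\kappa$, and each of these
steps after the first lies in $A_h$ independently with probability
$1/2$.  Hence, given $j=1$, we have $|h|^\kappa D_T(h) \tod
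\mathcal{E}/(2U^\kappa)$, where $\mathcal{E}$ is an independent
standard exponential variable.  This gives (L$_1$) if $\kappa<1$ and
\eqref{eq:L} if $\kappa>1$.  If $\kappa=1$, then
\[
\ell_h(\lambda) \to \rho+(1-\rho)\int_0^1\frac{2u}{2u+\lambda}\,du = 1-(1-\rho)\frac\lambda2\log\left(1+\frac2\lambda\right) ,
\]
which is not constant in $\lambda$.  The claims follow from
Theorems~\ref{thm:clt} and~\ref{thm:limits}.
\end{proof}

\begin{proof}[Proof for Section~\ref{sec:t}]
For a reversible chain, finiteness of \eqref{eq:series} implies that
there is a constant $c$ with
\begin{equation}
\label{eq:kv}
\left(E_\pi[(I(X_0 \le \xi)-q)w(X_0)]\right)^2 \le c\,E_\pi\left[(w(X_1)-w(X_0))^2\right]
\end{equation}
for all $w \in L^2(\pi)$ \citep{kipn:1986}.  Take $w(y)=\int_{-\infty}^y
uI(1 \le u \le L)\,du$ and let $J_L=\int_1^L u^{1-v}\,du$.  We have
$E_\pi w \ge c_1J_L$ with $c_1>0$, and $0 \le w \le \xi^2/2$ on
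$(-\infty,\xi]$.  For $v \le 2$, $J_L \to \infty$ as $L \to \infty$, so
the left side of \eqref{eq:kv} is at least of order $J_L^2$.

The $t(v)$ density satisfies $\pi(y-u) \le c_2(1+|u|)^{v+1}\pi(y)$.  If
$\zeta$ is the proposed Normal increment, the expectation on the right
of \eqref{eq:kv} is therefore at most
\[
E\left[\zeta^2\int_0^1 w'(X_0+s\zeta)^2\,ds\right] \le c_3\int w'(y)^2\pi(y)\,dy \le c_4J_L \; .
\]
So \eqref{eq:kv} fails for large $L$.
\end{proof}

\end{document}
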